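# Compacted trees and minimal acyclic automata: exact asymptotics, decompressed size and height

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every arity $k\ge2$ we prove full asymptotic expansions for the numbers of compacted trees, of relaxed trees, and of minimal automata of finite languages. For $k=2$ the leading term settles a conjecture of Elvey Price, Fang and Wallner. We then study a uniformly random object with $n$ vertices. Its expected decompressed size is a stretched exponential governed by the first zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$. Its height is asymptotic to an explicit multiple of $n^{2/3}$ and has Gaussian fluctuations. The right height of a compacted binary tree is asymptotic to $n^{1/3}(\frac14\log n)^{2/3}$.

## 1. Introduction

### 1.1 The objects

Fix $k\ge2$ and a finite set of symbols, with $s_d$ symbols of arity $d$ for $0\le d\le k$, where $s_0,s_k\ge1$. A *DAG* is a finite acyclic digraph in which each vertex has a *type*: a symbol and an ordered tuple of children whose length is the arity. Children may be repeated. DAGs are counted up to isomorphism. A *source* is a vertex that is nobody's child, and a DAG is *rooted* if it has exactly one source. We treat three families.

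- **(T) Compacted terms.** Distinct vertices have distinct types. Rooted DAGs with $n$ vertices correspond to terms with exactly $n$ distinct subterms. With one symbol of arity $k$, one of arity $0$ and no others, they are the *compacted $k$-ary trees*.
- **(R) Relaxed $k$-ary trees.** The symbols are those of compacted $k$-ary trees. Exactly one vertex has arity $0$, and types may repeat.
- **(A) Minimal automata.** There are two $k$-ary symbols, *accept* and *reject*, and one symbol of arity $0$, carried by exactly one vertex $\bot$. Types are distinct, and the type $(\text{reject};\bot,\dots,\bot)$ is forbidden. Rooted DAGs with $n$ vertices are the minimal complete $n$-state automata of finite languages over $k$ letters.

Let $\mathcal D_n$ be the set of rooted DAGs with $n$ vertices in the chosen family. Let $a_1\approx-2.338$ and $a_1'\approx-1.019$ be the largest zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$.

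### 1.2 Previous results

Genitrini, Gittenberger, Kauers and Wallner [1] enumerated compacted and relaxed binary trees of bounded right height. They asked for the unrestricted asymptotics, the average height and the average right height.

Elvey Price, Fang and Wallner [2] proved that the numbers of compacted and relaxed binary trees with $n$ internal nodes are
$$\Theta\big(n!\,4^ne^{3a_1n^{1/3}}n^{3/4}\big)\quad\text{and}\quad\Theta\big(n!\,4^ne^{3a_1n^{1/3}}n\big).$$
They conjectured that both estimates are asymptotic equivalences, with constants about $173.127$ and $166.952$. In [3] they obtained $\Theta(n!\,8^ne^{3a_1n^{1/3}}n^{7/8})$ for binary minimal automata. For $k\ge3$, Ghosh Dastidar and Wallner [4] proved a $\Theta$-estimate for relaxed trees, and gave recurrences for compacted trees and automata.

Wallner [5] asked for the average size of the tree represented by a random DAG. He found it for the subclass of chains, where it has order $n^{-1/4}e^{2\sqrt{(k-1)n}}$.

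For a different class, tree-child networks, Maciá and Stufler [6] recently upgraded a similar $\Theta$-estimate to a full expansion by a semigroup method. Theorem 1 is the analogue of their result for our families. Its proof does not use their framework.

### 1.3 New results

Put $\nu=0$ for (R) and $\nu=1$ for (T) and (A). Define
$$\sigma^2=\frac{k-1}k,\qquad \mu=\Big(\frac{k(k-1)}2\Big)^{1/3},\qquad \beta=\frac k\mu,\qquad \rho=\frac{s_kk^k}{(k-1)^{k-1}},$$
$$\alpha=\frac{2k-1}3+\frac{(k-1)s_{k-1}}{ks_k}-\frac{\nu}{4s_k}\mathbf 1_{k=2}.$$
Note that $\sigma^2\beta^2=2\mu$.

**Theorem 1 (enumeration).** In each family there are constants $\gamma>0$ and $\gamma_1,\gamma_2,\ldots$ such that, for every $M\ge1$,
$$|\mathcal D_{n+1}|=\gamma\, n!^{\,k-1}\rho^n e^{3\mu a_1n^{1/3}}n^{\alpha}\Big(1+\sum_{r=1}^{M-1}\gamma_rn^{-r/3}+O(n^{-M/3})\Big).$$

This proves the conjecture of [2] and counts minimal automata of finite languages over every alphabet with at least two letters.

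Now choose an element of $\mathcal D_n$ uniformly. For (T) and (R), let $S_n$ be the number of internal nodes of the tree obtained by unfolding it. For (A), let $S_n$ be the number of accepted words.

**Theorem 2 (decompressed size).** In each family there is $\gamma'>0$ such that
$$\mathbb E S_n\sim\gamma'\,n^{-k/3}\exp\!\big(3\mu(a_1'-a_1)n^{1/3}\big).$$
This too extends to a full expansion in powers of $n^{-1/3}$.

Let $H_n$ be the length of the longest directed path, which is the height of the unfolded tree. For (A), the longest accepted word has length $H_n-1$. Define the probability density $\varphi(t)=\mathrm{Ai}(a_1+t)^2/\mathrm{Ai}'(a_1)^2$ on $(0,\infty)$, and put
$$c_*=\int_0^\infty\frac{\varphi(t)}t\,dt,\qquad v_*=4\int_0^\infty\frac1{\varphi(s)}\Big(\int_0^s\big(t^{-1}-c_*\big)\varphi(t)\,dt\Big)^2ds .$$

**Theorem 3 (height).** In each family, $\mathbb EH_n=\frac32\beta c_*n^{2/3}+O(n^{1/3}\log^{C}n)$ for some $C$, and
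$$\frac{H_n-\frac32\beta c_*n^{2/3}}{\sqrt n}\ \xrightarrow{\ d\ }\ \mathcal N\big(0,\;v_*/\sigma^2\big).$$

The *spine* of a compacted or relaxed binary tree is the left-to-right depth-first search tree of its internal nodes. The *right height* $R_n$ is the largest number of right edges on a path from the root in the spine.

**Theorem 4 (right height).** For compacted and for relaxed binary trees,
$$\frac{R_n}{n^{1/3}(\frac14\log n)^{2/3}}\longrightarrow1\quad\text{in probability and in }L^1 .$$

To my knowledge, even the orders of magnitude in Theorems 2–4 were unknown.

**Method.** We delete sources one at a time. Counting DAGs by sources goes back to Robinson [7], and deletion of ordered sources was used by Genitrini, Pépin and Viola [8]. Here it gives one positive recurrence for all three families. The total decompressed size satisfies the same recurrence, with a reflecting boundary in place of an absorbing one. We extend the Airy ansatz of [2] to all orders and justify it by a spectral gap. Theorems 3 and 4 then follow from martingale estimates for the number of sources.

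We use the following standard facts (see [9] for Airy functions). As $t\to\infty$, $\mathrm{Ai}'(t)/\mathrm{Ai}(t)\sim-\sqrt t$. The operator $-d^2/dt^2+t$ on $(0,\infty)$ has discrete simple spectrum. Its eigenvalues are $-a$, with eigenfunctions $\mathrm{Ai}(a+t)$, where $a$ runs over the zeros of $\mathrm{Ai}$ for the Dirichlet condition and over the zeros of $\mathrm{Ai}'$ for the Neumann condition.

## 2. Deleting sources

Let $\Phi(m)$ be $\sum_ds_dm^d$ for (T), $m^k$ for (R), and $2m^k$ for (A). With $\Delta$ the forward difference in $m$, put
$$W_j(n,m)=\frac{\Delta^j\Phi(m)}{j!}-\nu n\mathbf 1_{j=0}.$$

Let $f_n(y)$ count the DAGs of the family with $n$ vertices and $y$ sources, equipped with a linear order on the sources, called the *queue*. Thus $f_n(0)=0$ and $f_n(1)=|\mathcal D_n|$.

Let $\chi(v)=1$ if the vertex $v$ has positive arity (for (A): if $v$ is accepting), and let $\chi(v)=0$ otherwise. Define $S(v)=\chi(v)+\sum_iS(v_i)$, where $(v_i)$ is the tuple of children of $v$. At the root, $S$ is the statistic of Theorem 2.

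A *pointed* DAG has a distinguished vertex $v$, which may or may not be a source. Its queue is a linear order on the sources other than $v$. Let $g_n(y)$ be the sum of $S(v)$ over pointed DAGs with $n$ vertices and a queue of length $y$. An empty queue forces $v$ to be the only source, so
$$\mathbb ES_n=g_n(0)/f_n(1).$$

**Lemma 5.** For $n\ge2$ and $x\ge1$, with $y_j=x-1+j$,
$$f_{n+1}(x)=\sum_{j=0}^kW_j(n,n-y_j)f_n(y_j),\qquad g_{n+1}(x)=\sum_{j=0}^kW_j(n,n-y_j)g_n(y_j).\tag{1}$$
Moreover, for some $\chi_{n+1}$ with $0\le\chi_{n+1}\le f_{n+1}(1)$,
$$g_{n+1}(0)=\chi_{n+1}+\sum_{j=0}^{k-1}\frac{\Delta^j\Phi'(n-j)}{j!}\,g_n(j).\tag{2}$$

*Proof.* Every vertex is reachable from a source, so the objects counted have no nontrivial automorphisms.

Delete the first vertex of the queue. Append the $j$ newly created sources to the queue, in order of first occurrence in the deleted tuple. In the pointed case, never append the distinguished vertex. The result is in the same family, its queue has length $y=y_j$, and $S(v)$ is unchanged.

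To reverse this step we choose the type of the deleted vertex. Its tuple must contain the last $j$ queue elements, with first occurrences in the given order. Its other entries lie among the $m=n-y$ vertices outside the queue. By inclusion–exclusion and symmetry there are $\Delta^j\Phi(m)/j!$ such types.

If $j\ge1$, the tuple contains a source. The type is therefore new, and it is allowed in (A) because $\bot$ is not a source when $n\ge2$. If $j=0$, exactly $\nu n$ types must be excluded. For (T) they are the $n$ existing types. For (A) they are the $n-1$ existing $k$-ary types and the forbidden type. All of them were counted, since their children are not sources. This proves (1).

For (2), the distinguished vertex $v$ is the root, and the terms $\chi(v)$ sum to $\chi_{n+1}$. For each term $S(v_i)$, delete $v$, distinguish $v_i$, and queue the other $j$ sources in order of first occurrence.

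To reverse this, choose a symbol of arity $d$, one of $d$ positions for the distinguished vertex, and $d-1$ further entries containing the whole queue in order. There are $\Delta^j\Phi'(n-j)/j!$ choices in total. The tuple contains every source, so its type is new and allowed. ∎

For $k=2$, (1) reproduces the known sequences $1,3,15,111,1119$ (compacted), $1,3,16,127,1363$ (relaxed) and $1,6,60,900,18480$ (automata).

We also need that, for large $n$,
$$f_n(y)>0\quad(1\le y\le n/4),\qquad g_n(y)>0\quad(0\le y\le n/4).\tag{3}$$
To see this, take a chain of $n-y$ vertices in which each vertex but the first has its predecessor as all $k$ children. Add $y$ vertices of distinct types, with children in the chain and first child the top of the chain. For (A), use the accepting symbol throughout. For $g_n$, distinguish the top of the chain.

## 3. Normalisation

We treat two cases in parallel. Put
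$$\Gamma_n(y)=\frac{(n-y)!\,(k-1)^y}{(n-1)!^{\,k}\rho^n}.$$

- **Case D:** $u_n=\Gamma_nf_n$ and $a=a_1$. All sequences vanish at $0$.
- **Case N:** $u_n=\Gamma_ng_n$ and $a=a_1'$.

In both cases $u_n(y)=0$ for $y>n$. Let $(p_j)$ and $(q_j)$ be the laws $\mathrm{Bin}(k,1/k)$ and $\mathrm{Bin}(k-1,1/k)$. Under $p$, the variable $j-1$ has mean $0$, variance $\sigma^2$ and third moment $\kappa_3=(k-1)(k-2)/k^2$. Under $q$, the first two moments of $j$ are $\sigma^2$ and $2\sigma^4$.

With $m=n-y$, the coefficients of (1) become
$$t_j(n,y)=\frac{(k-1)^{1-j}}{\rho n^k}W_j(n,m)\frac{(m+j)!}{m!}=p_j\Big[\Big(1-\frac yn\Big)^k+\frac1nQ_j\Big(\frac yn,\frac1n\Big)\Big],\tag{4}$$
where the $Q_j$ are polynomials. From $\Delta^jm^k/j!=\binom kj\big(m^{k-j}+\frac{j(k-j)}2m^{k-j-1}+\cdots\big)$ we get
$$Q_j(0,0)=\frac{j(k+1)}2+\frac{(k-j)s_{k-1}}{ks_k}-\frac\nu{s_k}\mathbf 1_{k=2,\,j=0}.$$
Hence
$$b:=\sum_jp_jQ_j(0,0)=\alpha-\frac{k-5}6.\tag{5}$$
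The coefficients of (2) become polynomials $t_j^*(n)$ in $1/n$ with constant terms $q_j$.

For large $n$ define a nonnegative matrix $T_n$ as follows. For $x\ge1$ and $y=x-1+j\le n$, put $T_n(x,y)=\max(t_j(n,y),0)$. In Case N also put $T_n(0,j)=t_j^*(n)$. All other entries are zero.

The number $W_j$ counts extensions, so it can be negative only when there is no object to extend. Taking positive parts therefore changes nothing, and
$$u_{n+1}=T_nu_n+\eta_n.\tag{6}$$
In Case D, $\eta_n=0$. In Case N, $\eta_n$ is supported at $0$ and $0\le\eta_n(0)\le(n+1)u^{\mathrm D}_{n+1}(1)$.

Let $P$ be the Markov kernel on $\{0,1,\dots\}$ with $P(x,x-1+j)=p_j$ for $x\ge1$ and $P(0,j)=q_j$. It has a positive invariant measure $\pi$, determined up to a factor by balancing the flow across each cut:
$$\pi(y+1)p_0=\sum_{x\le y}\pi(x)P\big(x,(y,\infty)\big).$$
For $y\ge k$ this says
$$\pi(y+1)=\sum_{i=1}^{k-1}\frac{p_{i+1}+\dots+p_k}{p_0}\,\pi(y+1-i).$$
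The weights are positive, and they sum to $1$ because $p$ has mean $1$. By the renewal theorem $\pi(y)$ has a positive limit, which we normalise to be $1$.

Norms and inner products of sequences are taken in $\ell^2(\pi)$. Let $G_n$ be multiplication by $(1-y/n)_+^k$. Our matrices have bounded bandwidth, so (4) gives in both cases
$$\|T_nw\|\le\|PG_nw\|+O(1/n)\|w\|.\tag{7}$$

## 4. An approximate solution to every order

Write
$$h=n^{-1/3},\qquad \delta=\delta_n=\beta h,\qquad h_+=(n+1)^{-1/3}=h(1+h^3)^{-1/3}.$$
Let $\psi(\xi)=\mathrm{Ai}(a+\xi)$ and $L=d^2/d\xi^2-(\xi+a)$. Let $\mathcal A$ be the space of functions $A\psi+B\psi'$ with $A,B$ polynomials. It is closed under differentiation and under multiplication by $\xi$.

We seek formal series
$$U(\xi,h)=\sum_{r\ge0}U_r(\xi)h^r,\qquad\lambda(h)=1+\sum_{r\ge2}\lambda_rh^r$$
satisfying
$$\lambda(h)\,U(\xi h_+/h,h_+)=\sum_jt_j(n,x-1+j)\,U(\xi+(j-1)\delta,h),\qquad \xi=\delta x.\tag{8}$$
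By (4), the coefficient on the right is a polynomial in $\xi$ and $h$, of the form
$$p_j\big[1-\mu\xi h^2+\big(Q_j(0,0)-k(j-1)\big)h^3+O(h^4)\big].$$
The boundary condition in Case D is $U(0,h)=0$. In Case N it is
$$\lambda(h)U(0,h_+)=\sum_jt_j^*(n)U(j\delta,h).\tag{9}$$

**Lemma 6.** There is a solution with all $U_r\in\mathcal A$, $U_0=\psi$, $\lambda_2=\mu a$, and
$$\lambda_3=b+\frac{k-3}6\ \ \text{(Case D)},\qquad\lambda_3=b-\frac{k-1}6\ \ \text{(Case N)}.$$

*Proof.* First, $L$ maps $\mathcal A$ onto $\mathcal A$. Indeed,
$$L(A\psi+B\psi')=\big(A''+2(\xi+a)B'+B\big)\psi+(2A'+B'')\psi'.$$
To obtain $\tilde A\psi+\tilde B\psi'$, solve
$$-\tfrac12B'''+2(\xi+a)B'+B=\tilde A-\tfrac12\tilde B',\qquad 2A'=\tilde B-B''.$$
The operator acting on $B$ is triangular on polynomials, with diagonal $1,3,5,\dots$, so a solution exists.

In the coefficient of $h^{r+2}$ in (8), the functions $U_{r+2}$ and $U_{r+1}$ cancel. For $r=0$ the equation is $\mu(U_0''-\xi U_0)=\lambda_2U_0$, which holds for our choices. For $r\ge1$ it reads
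$$\mu LU_r=\lambda_{r+2}\psi+(\text{an element of }\mathcal A\text{ determined at earlier steps}).$$
Solve this with $\lambda_{r+2}=0$. Since $L\psi'=\psi$, we may then add any multiple of $\psi'$ to $U_r$ and adjust $\lambda_{r+2}$.

In Case D this lets us arrange $U_r(0)=0$, because $\psi'(0)\ne0$. In Case N, (9) holds through order $h$ because $\psi'(0)=0$. Its coefficient of $h^{r+1}$ prescribes $\beta\sigma^2U_r'(0)$ in terms of earlier data. We can meet this condition because $\psi''(0)=a\psi(0)\neq0$.

It remains to compute $\lambda_3$. Since $\beta^3\kappa_3/6=(k-2)/3$, the equation for $r=1$ is
$$\mu LU_1=(\lambda_3-b)\psi-\tfrac13\xi\psi'-\tfrac{k-2}3\psi'''.\tag{10}$$
With all integrals over $(0,\infty)$, integration by parts gives
$$I:=\int\psi^2=\psi'(0)^2-a\psi(0)^2,\qquad\int\xi\psi\psi'=-\frac I2,\qquad\int\psi\psi'''=\frac{I-a\psi(0)^2}2,$$
$$\int\psi\, LU_1=\psi'(0)U_1(0)-\psi(0)U_1'(0).$$
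Integrate (10) against $\psi$. In Case D this gives $0=\lambda_3-b+\frac16-\frac{k-2}6$.

In Case N, the coefficient of $h^2$ in (9) is
$$\mu a\psi(0)=\beta\sigma^2U_1'(0)+\beta^2\sigma^4a\psi(0).$$
Thus $\mu U_1'(0)=-\frac{k-2}2a\psi(0)$, and we obtain $-\frac{k-2}2=\lambda_3-b+\frac16-\frac{k-2}3$. Both stated values follow. ∎

Fix an integer $K\ge3$. Truncate $U$ after $h^{3K}$ and $\lambda$ after $h^{3K+2}$. For $n\ge n_0$, with $n_0$ large, set
$$\phi_n(y)=U(\delta y,h)\mathbf 1_{y\le n/4},\qquad\Lambda_n=\prod_{i=n_0}^{n-1}\lambda(i^{-1/3}).$$

Elements of $\mathcal A$ decay faster than exponentially. By Taylor's theorem, the error in (8) is now $O(h^{3K+3}e^{-\xi})$, and the error in (9) is $O(h^{3K+2})$. The cutoff at $n/4$ costs less than any power of $n$. Therefore
$$\|T_n\phi_n-\lambda(h)\phi_{n+1}\|=O(n^{-K}),\qquad\|\phi_n\|\asymp n^{1/6},\qquad\|\phi_{n+1}-\phi_n\|=O(\|\phi_n\|/n).\tag{11}$$
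By the Euler–Maclaurin formula,
$$\Lambda_n\sim C\,e^{3\mu an^{1/3}}n^{\lambda_3}\quad\text{with }C>0,\tag{12}$$
and this extends to a full expansion in powers of $n^{-1/3}$.

## 5. Proof of Theorems 1 and 2

**Lemma 7 (spectral gap).** There is $\kappa>0$ such that, for all large $n$ and all $w\perp\phi_n$,
$$\|T_nw\|\le\big(1+(\mu a-\kappa)h^2\big)\|w\|.$$

*Proof.* Let $\tilde a<a$ be the second zero of $\mathrm{Ai}$ in Case D, or of $\mathrm{Ai}'$ in Case N. Put $\kappa=\mu(a-\tilde a)/2$. Suppose that unit vectors $w=w_n\perp\phi_n$ violate the bound for infinitely many $n$.

Put $z=G_nw$ and $V(x)=P(z^2)(x)-(Pz)(x)^2$. By the invariance of $\pi$ and by (7),
$$\sum_y\pi(y)\big(1-G_n(y)^2\big)w(y)^2+\sum_x\pi(x)V(x)=1-\|Pz\|^2\le(2\kappa-2\mu a+o(1))h^2.\tag{13}$$
Both sums are nonnegative. Since $(1-G_n)^2\le1-G_n^2$, we get $\|w-z\|\to0$. We also have
$$\big(1-G_n(y)^2\big)w(y)^2\ge\frac{2ky}nz(y)^2=2\mu h^2\,(\delta y)\,z(y)^2$$
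and, for $x\ge1$,
$$V(x)=\tfrac12\sum_{i,j}p_ip_j\big(z(x-1+i)-z(x-1+j)\big)^2\ge p_0p_1\big(z(x)-z(x-1)\big)^2.$$

Let $Z_n$ be the piecewise linear function with $Z_n(\delta y)=\delta^{-1/2}z(y)$. The preceding bounds show that $\int\big(Z_n'^2+(1+\xi)Z_n^2\big)$ is bounded. Along a subsequence, $Z_n$ therefore converges to some $Z$ weakly in $H^1(0,\infty)$, locally uniformly, and strongly in $L^2$. Because $\pi(y)\to1$, we have $\int Z^2=1$ and $\int Z\psi=0$. In Case D we also have $Z(0)=0$.

Consider the step function equal to $\delta^{-3/2}\big(z(x-1+i)-z(x-1+j)\big)$ on $[\delta(x-1),\delta x)$. Up to sign, it is a sum of $|i-j|$ translates of $Z_n'$ by $O(\delta)$. So it converges weakly in $L^2$ to $(i-j)Z'$. This remains true after multiplication by $\sqrt{\pi(x)}$.

Divide (13) by $2\mu h^2=\sigma^2\delta^2$. Weak lower semicontinuity and Fatou's lemma give
$$\int(Z'^2+\xi Z^2)\le\kappa/\mu-a<-\tilde a.$$
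But $Z$ is a unit vector orthogonal to the ground state $\psi$, so this integral is at least the second eigenvalue $-\tilde a$. This is a contradiction. ∎

Put $N_n=\Lambda_n\|\phi_n\|$ and $e_n=\phi_n/\|\phi_n\|$.

**Proposition 8.** In both cases there is $A>0$ with
$$\|u_n/N_n-Ae_n\|=O(n^{2-K}).\tag{14}$$
Moreover, for all large $i$ and all $n\ge i$,
$$\|T_{n-1}\cdots T_i\|\le C\,i\,N_n/N_i.\tag{15}$$

*Proof.* Let $\hat T_n=T_nN_n/N_{n+1}$. By (11) and Lemma 7, for large $n$,
$$\|\hat T_ne_n-e_{n+1}\|\le Cn^{-K},\qquad\|\hat T_nw\|\le\big(1-\tfrac\kappa2n^{-2/3}\big)\|w\|\quad(w\perp e_n).$$
Consider any solution of $x_{n+1}=\hat T_nx_n+\theta_n$, and write $x_n=A_ne_n+w_n$ with $w_n\perp e_n$. Then
$$\begin{aligned}|A_{n+1}-A_n|&\le\|w_n\|+Cn^{-K}|A_n|+\|\theta_n\|,\\ \|w_{n+1}\|&\le\big(1-\tfrac\kappa2n^{-2/3}\big)\|w_n\|+Cn^{-K}|A_n|+\|\theta_n\|.\end{aligned}\tag{16}$$
For large $n$ we have $1+(n+1)(1-\frac\kappa2n^{-2/3})\le n$. Hence $B_n=|A_n|+n\|w_n\|$ satisfies
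$$B_{n+1}\le(1+C'n^{1-K})B_n+(n+2)\|\theta_n\|.$$
Since $K\ge3$, taking $\theta_n=0$ proves (15).

Now suppose that $\|\theta_n\|=O(n^{-K})$. Then $B_n$ is bounded. The second line of (16) gives $\|w_n\|=O(n^{1-K})$ by induction. The first line then gives $A_n=A+O(n^{2-K})$ for some $A$.

We apply this to $x_n=u_n/N_n$, first in Case D, where $\theta_n=0$. In Case N we have $\theta_n=\eta_n/N_{n+1}$. This is smaller than any power of $n$, by Case D, by (12), and because $a_1<a_1'$. So (14) holds in both cases, and $A\ge0$ because $u_n\ge0$.

It remains to exclude $A=0$. Let $x_n'=\hat T_{n-1}\cdots\hat T_ie_i$. By telescoping and (15),
$$\|x_n'-e_n\|\le C\sum_{l\ge i}l^{1-K}\le\tfrac12$$
for all $n\ge i$, once $i$ is large enough. Fix such an $i$. By (3), $|e_i|\le C_iu_i/N_i$ pointwise for some constant $C_i$. The matrices and the vectors $\eta_n$ are nonnegative, so $|x_n'|\le C_iu_n/N_n$ for all $n\ge i$. Thus $\|u_n\|/N_n\ge1/(2C_i)$, and $A>0$. ∎

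By (14), $u_n(y)=\Lambda_n\big(A\phi_n(y)+O(n^{3-K})\big)$ uniformly in $y$.

In Case D, $\phi_n(1)=U(\beta h,h)$ is a power series in $h$ with leading term $\beta\mathrm{Ai}'(a_1)h>0$. Also
$$|\mathcal D_{n+1}|=\frac{n!^{\,k-1}\rho^{n+1}}{k-1}\,u_{n+1}(1).$$
By (5) and Lemma 6, $\lambda_3-\frac13=\alpha$. Since $K$ is arbitrary and asymptotic expansions are unique, (12) proves **Theorem 1**.

In Case N, $\phi_n(0)$ is a polynomial in $h$ with constant term $\mathrm{Ai}(a_1')>0$. Also
$$\mathbb ES_n=\frac{k-1}n\cdot\frac{u_n^{\mathrm N}(0)}{u_n^{\mathrm D}(1)}.$$
By (12), the power of $n$ in this quotient is $-1-\frac{k-1}6-\frac{k-3}6+\frac13=-\frac k3$. This proves **Theorem 2**. ∎

## 6. The queue of a random DAG

From now on we are in Case D. Apply the deletion procedure to a uniform element of $\mathcal D_n$, and let $Y_i$ be the queue length when $i$ vertices remain. By the proof of Lemma 5, the sequence $Y_n=1,Y_{n-1},\dots,Y_2$ is a Markov chain with
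$$\mathbb P(Y_{i-1}=y\mid Y_i=x)=T_{i-1}(x,y)\,u_{i-1}(y)/u_i(x).\tag{17}$$

Write $\mathbb P_i$ and $\mathbb E_i$ for conditioning on $Y_n,\dots,Y_i$. Put
$$\xi_i=\delta_iY_i,\qquad D_i=Y_{i-1}-Y_i,\qquad\Delta_iF=F(\xi_{i-1})-F(\xi_i).$$
Fix $\varepsilon\in(0,\frac13]$, and set $i_*=\lceil n^\varepsilon\rceil$ and $\ell=5(\log n)^{2/3}$. The notation $\tilde O$ hides a power of $\log n$. All estimates are uniform in $i_*\le i\le n$.

Call a smooth function on $[0,\infty)$ *tame* if it and all its derivatives grow at most polynomially. Let $\omega=\psi'/\psi$. Then $\omega(\xi)-1/\xi$ is tame. This follows because $\psi$ has a simple zero at $0$, $\omega\sim-\sqrt\xi$ at infinity, and $\omega'=\xi+a-\omega^2$.

**Lemma 9.** With probability $1-O(n^{-2})$, we have $\xi_i\le\ell$ for all $i_*\le i\le n$. Whenever $\xi_i\le2\ell$, we have for $-1\le d\le k-1$
$$\mathbb P_i(D_i=d)=p_{d+1}\big(1+d\,\delta_i\omega(\xi_i)\big)+\tilde O(\delta_i^2)=p_{d+1}\Big(1+\frac d{Y_i}\Big)+\tilde O(\delta_i).\tag{18}$$

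*Proof.* Let $u_i'$ be the restriction of $u_i$ to $\{y:\delta_iy>\ell\}$. By (17), (15), (14) and $N_n/u_n(1)\asymp n^{1/2}$,
$$\mathbb P(\xi_i>\ell)=\frac{(T_{n-1}\cdots T_iu_i')(1)}{u_n(1)}\le Cn^{3/2}\frac{\|u_i'\|}{N_i}\le C'n^{3/2}\big(e^{-\ell^{3/2}/2}+i^{2-K}\big).$$
For large $K$ this is $O(n^{-3})$. A union bound gives the first claim.

For $1\le y\le3\ell/\delta_i$, the value $\psi(\delta_iy)$ exceeds a fixed negative power of $n$. Each $U_r/\psi$ is tame, because $U_r\in\mathcal A$ and $U_r(0)=0$. So for large $K$, (14) gives
$$u_i(y)=A\Lambda_i\psi(\delta_iy)\Big(1+i^{-1/3}\frac{U_1}\psi(\delta_iy)+\tilde O(\delta_i^2)\Big).$$
In this range $t_j=p_j+\tilde O(\delta_i^2)$. Also $\Lambda_i/\Lambda_{i-1}=1+O(\delta_i^2)$, and $\psi(\delta_{i-1}y)/\psi(\delta_iy)=1+\tilde O(1/i)$ because $\xi\omega$ is tame. Substituting in (17) gives
$$\mathbb P_i(D_i=d)=p_{d+1}\frac{\psi(\xi_i+d\delta_i)}{\psi(\xi_i)}\big(1+\tilde O(\delta_i^2)\big).$$
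If $Y_i+d=0$, both sides vanish.

Between $\xi_i$ and $\xi_i+d\delta_i$ we have $\psi=O(\psi(\xi_i))$, since $\xi_i\ge\delta_i$ and $\log(\psi(\xi)/\xi)$ is tame. Taylor's formula with $\psi''=(\xi+a)\psi$ now gives (18). ∎

Define
$$\mathcal LF=\tfrac12F''+\omega F'.$$
This is the generator of the Ferrari–Spohn diffusion [10], whose stationary density is $\varphi$. Suppose that $\xi_i\le2\ell$. Then $\xi_{i-1}-\xi_i=\delta_iD_i+\tilde O(\delta_i^3)$. For tame $F$, Taylor's formula and (18) give
$$\mathbb E_i\Delta_iF=\sigma^2\delta_i^2\mathcal LF(\xi_i)+\tfrac12\kappa_3\delta_i^3\omega(\xi_i)F''(\xi_i)+\tilde O(\delta_i^3).\tag{19}$$
Both $\delta_i$ and $\delta_i\omega(\xi_i)$ are $\tilde O(1/Y_i)$. Hence
$$\mathbb E_i\Delta_iF=\sigma^2\delta_i^2\big(\mathcal LF(\xi_i)+\tilde O(1/Y_i)\big).\tag{20}$$

If $\xi G(\xi)$ is tame, put $\langle G\rangle=\int G\varphi$ and define $F_G$ by
$$F_G(0)=0,\qquad F_G'(s)=\frac2{\varphi(s)}\int_0^s(G-\langle G\rangle)\varphi.$$
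Then $\mathcal LF_G=G-\langle G\rangle$.

The function $F_G$ is tame. At $0$, the integral is smooth and vanishes at least to order two, while $\varphi$ vanishes exactly to order two. For large $s$, write the integral as $-\int_s^\infty$ and use $\varphi(t)\le e^{s-t}\varphi(s)$ for $t\ge s$. This bounds $F_G'$ polynomially, and the differential equation bounds the higher derivatives.

Let $F_*=F_G$ for $G(\xi)=1/\xi$. Then $\mathcal LF_*=1/\xi-c_*$ and $\langle F_*'^2\rangle=v_*$.

Call $i$ *good* if $i_*<i\le n$ and $\xi_l\le\ell$ for all $i\le l\le n$. The good indices form an interval. Define martingale differences, for decreasing $i$, by
$$M_i=\mathbf 1_{\{i\text{ good}\}}\frac{\Delta_iF_*-\mathbb E_i\Delta_iF_*}{\sigma^2\delta_i}=\tilde O(1).$$
For good $i$, (20) says
$$\frac1{Y_i}=c_*\delta_i+\frac{\Delta_iF_*}{\sigma^2\delta_i}-M_i+\tilde O\Big(\frac{\delta_i}{Y_i}\Big).\tag{21}$$
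Below, sums without limits run over $i_*<i\le n$.

**Lemma 10.** There is an event $\mathcal E$ of probability $1-O(n^{-2})$ on which all $i\in(i_*,n]$ are good and
$$\sum\frac1{Y_i}=O(n^{2/3}),\qquad\sum\frac{\delta_i}{Y_i}=O(n^{1/3}),\qquad\sum\frac1{iY_i}=O(i_*^{-1/3}).$$

*Proof.* For $i_*<r\le n$, sum (21) over the good $i\in(r/2,r]$. The first term on the right contributes $O(r^{2/3})$. The second contributes $\tilde O(r^{1/3})$, by summation by parts. By Azuma's inequality, the third contributes at most $r^{3/5}$ in absolute value, except with probability smaller than any power of $n$. The last term is $o(1/Y_i)$ and can be absorbed on the left.

So with the required probability, the sum of $1/Y_i$ over each such block is $O(r^{2/3})$. Apply Lemma 9 and sum over dyadic blocks. ∎

## 7. Proof of Theorem 3

Take $\varepsilon=1/3$. The *depth* of a vertex is the length of the longest path to it from the root. The vertices of depth $d+1$ are exactly the sources that remain after all vertices of depth at most $d$ are deleted. By induction, the queue therefore deletes the vertices in order of depth, and when one level is finished the queue consists of the next level.

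When $i$ vertices remain, let $d_i$ be the depth of the first queue element. Let $X_i\in[1,Y_i]$ be the number of queue elements of that depth. Both are determined by $Y_n,\dots,Y_i$:

- If $X_i>1$, then $d_{i-1}=d_i$ and $X_{i-1}=X_i-1$.
- If $X_i=1$, then $d_{i-1}=d_i+1$ and $X_{i-1}=Y_{i-1}$.

Put $\Theta_i=d_i-X_i/Y_i$. In both cases
$$\Theta_{i-1}-\Theta_i=\frac1{Y_i}+\zeta_i,\qquad\zeta_i=\frac{(X_i-1)D_i}{Y_i(Y_i+D_i)}.$$
Since $0\le H_n-d_{i_*}\le i_*$, we obtain
$$H_n=\sum\frac1{Y_i}+\sum\zeta_i+O(n^{1/3}).\tag{22}$$

We have $|\zeta_i|\le C/Y_i$, and $\zeta_i=0$ if $Y_i=1$. For good $i$ with $Y_i\ge2$, the second form of (18) gives
$$\mathbb E_i\zeta_i=\frac{X_i-1}{Y_i^2}\sum_dd\,p_{d+1}+\tilde O\Big(\frac{\delta_i}{Y_i}\Big)=\tilde O\Big(\frac{\delta_i}{Y_i}\Big).$$
By Lemma 10, the martingale $\sum\mathbf 1_{\{i\text{ good}\}}(\zeta_i-\mathbb E_i\zeta_i)$ has variance at most $C\,\mathbb E\sum1/Y_i=O(n^{2/3})$. It follows that $\mathbb E|\sum\zeta_i|=\tilde O(n^{1/3})$.

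Insert (21) in (22) and sum by parts. Off $\mathcal E$, both $H_n$ and $\sum M_i$ are $\tilde O(n)$, so that event is negligible. We get
$$\mathbb E\,\Big|H_n-\tfrac32\beta c_*n^{2/3}+\sum M_i\Big|=\tilde O(n^{1/3}).\tag{23}$$
This proves the formula for $\mathbb EH_n$.

For the limit law, put $G=F_*'^2$. For good $i$ we have $\Delta_iF_*/\delta_i=F_*'(\xi_i)D_i+\tilde O(\delta_i)$. So (18) gives
$$\mathbb E_iM_i^2=\sigma^{-2}G(\xi_i)+\tilde O(1/Y_i).$$
By (20),
$$G(\xi_i)-v_*=\frac{\Delta_iF_G}{\sigma^2\delta_i^2}-\frac{\Delta_iF_G-\mathbb E_i\Delta_iF_G}{\sigma^2\delta_i^2}+\tilde O(1/Y_i).$$
Sum this over the good indices. The first term gives $\tilde O(n^{2/3})$, by summation by parts. The second gives a martingale with increments $\tilde O(n^{1/3})$, whose $L^2$ norm is $\tilde O(n^{5/6})$. The third gives $\tilde O(n^{2/3})$ on $\mathcal E$.

Thus $n^{-1}\sum\mathbb E_iM_i^2\to v_*/\sigma^2$ in probability. The increments $M_i$ are uniformly $o(\sqrt n)$. The martingale central limit theorem [11, Chapter 3] therefore gives
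$$n^{-1/2}\sum M_i\xrightarrow{\ d\ }\mathcal N(0,v_*/\sigma^2).$$
Together with (23), this proves Theorem 3. ∎

## 8. Proof of Theorem 4

Now $k=2$, so $\beta=2$ and $\kappa_3=0$. Put $x_n=(\frac14\log n)^{2/3}$, and let $\varepsilon\in(0,\frac13]$ be arbitrary.

### 8.1 The longest queue

We show that, with probability $1-O(n^{-\varepsilon/3})$,
$$(1-\varepsilon)^{4/3}\le\frac{2\max_iY_i}{n^{1/3}x_n}\le1+\varepsilon.\tag{24}$$

Let $\Psi(\xi)=\exp(\theta(1+\xi^2)^{3/4})$ with $\theta>0$. Since $\Psi'(0)=0$, the function $\mathcal L\Psi$ is continuous on $[0,\infty)$. As $\xi\to\infty$,
$$\mathcal L\Psi/\Psi=\big(\tfrac98\theta^2-\tfrac32\theta+o(1)\big)\xi.$$
The coefficient changes sign at $\theta=4/3$. Each derivative of $\Psi$ is bounded by a polynomial times $\Psi$. So if $F-\Psi$ is tame and $\xi_i\le2\ell$, the proof of (19) gives
$$\mathbb E_i\Delta_iF=\sigma^2\delta_i^2\big(\mathcal LF(\xi_i)+o(1)\Psi(\xi_i)\big).\tag{25}$$

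*Upper bound.* Take $\theta=\frac43(1+\varepsilon)^{-1/2}$. Then $\mathcal L\Psi\le B-\Psi$ for some constant $B$, so $\mathbb E_i\Delta_i\Psi\le C\delta_i^2$. Stop the chain when $\xi_i>(1+\varepsilon)x_n$ or $i=i_*$. The stopped value of $\Psi$ has mean $O(n^{1/3})$, whereas
$$\Psi((1+\varepsilon)x_n)\ge n^{(1+\varepsilon)/3}.$$
By Markov's inequality, the level is exceeded with probability $O(n^{-\varepsilon/3})$. For $i\le i_*$ we simply use $Y_i\le i_*$.

*Lower bound.* Take $\theta=\frac43(1-\varepsilon)^{-1/2}$. Then $\mathcal L\Psi\ge\Psi-B$ for some constant $B$, and $\int\Psi\varphi=\infty$. Choose a smooth, compactly supported $G$ with $0\le G\le\Psi/2$ and $\langle G\rangle\ge B$. The function $F=\Psi-F_G$ satisfies $\mathcal LF\ge\Psi/2$.

By (25), $\mathbb E_i\Delta_iF\ge cn^{-2/3}$ as long as $\xi_i<(1-\varepsilon)x_n$, where $c>0$. Up to and including the first passage above this level, $|F|=O(n^{(1-\varepsilon)/3})$. By optional stopping, from any state below the level at a time of order $n$, the level is reached within $Cn^{1-\varepsilon/3}$ steps with probability at least $1/2$.

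By the Markov property, the probability of missing the level throughout $(1-\varepsilon)n\le i\le n$ is at most $\exp(-c'n^{\varepsilon/3})$. Since $2Y_i=i^{1/3}\xi_i$, this proves (24).

### 8.2 Relaxed trees

We use the encoding of [2, Section 2]. Edges outside the depth-first search tree are called pointers. Traverse the tree in postorder, writing $\mathsf H$ for each pointer and $\mathsf V$ for each internal node.

An element of $\mathcal D_n$ gives a Dyck word of length $2n-2$. The number of relaxed trees with a given word is the product of the weights of its letters $\mathsf H$. The weight of such a letter is its number of possible targets, which is one plus the number of earlier letters $\mathsf V$. The largest excess of $\mathsf H$ over $\mathsf V$ in a prefix is $R_n+1$.

Let $2Y_i'-1$ be the excess after $2i-3$ letters, for $2\le i\le n$. Then $Y_2'=Y_n'=1$. If $Y_i'=y$, the current weight is $m=i-y$. The next pair of letters is one of the following.

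| Pair | Total weight | Change in $y$ |
|---|---|---|
| $\mathsf{HH}$ | $m^2$ | $+1$ |
| $\mathsf{HV}$ or $\mathsf{VH}$ | $m+(m+1)$ | $0$ |
| $\mathsf{VV}$ | $1$ | $-1$ |

These are exactly the weights $W_0,W_1,W_2$ of (R). Hence $(Y_i')$ has the same law as $(Y_i)$, and we identify the two. Since $R_n=2\max Y_i'+O(1)$, (24) proves convergence in probability for relaxed trees.

### 8.3 Compacted trees

By [1, Sections 4–5] and [2, Section 2.2], uniqueness of subtrees restricts only the nodes with two pointers. These correspond to the factors $\mathsf{HHV}$ of the word. If the two letters $\mathsf H$ have weight $m$, then exactly $m-1$ of the $m^2$ choices are forbidden.

Let $\mathbb P^{\mathrm C}$ and $\mathbb P^{\mathrm R}$ be the laws of the word for compacted and relaxed trees. Then $\mathbb P^{\mathrm C}$ has density $\Pi/\mathbb E^{\mathrm R}\Pi$ with respect to $\mathbb P^{\mathrm R}$, where
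$$\Pi=\prod_{\text{factors }\mathsf{HHV}}\Big(1-\frac{m-1}{m^2}\Big)\le1.$$
The mean $\mathbb E^{\mathrm R}\Pi$ is the proportion of relaxed trees that are compacted. By Theorem 1 it has order $n^{-1/4}$. We claim that
$$\mathbb P^{\mathrm R}\big(\Pi>Cn^{-(1-\varepsilon)/4}\big)=O(n^{-2}).\tag{26}$$

Give index $i$ to the pair of letters between $Y_{i-1}$ and $Y_i$. Reveal the pairs from right to left, and let $\mathbb E_i$ now condition on the pairs of index greater than $i$. This does not change the transition law of $Y$.

By (18) and the table, when $\xi_i\le2\ell$ each of the four values of pair $i$ has conditional probability $\frac14+\tilde O(1/Y_i)$. Let $J_i$ indicate that the four letters of pairs $i-1$ and $i$ contain the factor $\mathsf{HHV}$. Four of the sixteen words of length four do. So for good $i$,
$$\mathbb E_iJ_i=\tfrac14+\tilde O(1/Y_i).$$

Different indices $i$ detect different occurrences of $\mathsf{HHV}$. On $\mathcal E$, an occurrence detected by $i$ has $2\le m\le i$, so $(m-1)/m^2\ge1/i-1/i^2$. Thus on $\mathcal E$,
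$$-\log\Pi\ge\sum J_i/i-1.$$
Apply Azuma's inequality separately to even and odd $i$. It gives $|\sum(J_i-\mathbb E_iJ_i)/i|\le1$, except with probability $O(e^{-ci_*})$. By Lemma 10, on $\mathcal E$,
$$\sum\frac{\mathbb E_iJ_i}i=\frac{1-\varepsilon}4\log n+O(1).$$
This proves (26).

It follows that every set $\mathcal B$ of words satisfies
$$\mathbb P^{\mathrm C}(\mathcal B)\le Cn^{\varepsilon/4}\,\mathbb P^{\mathrm R}(\mathcal B)+O(n^{-7/4}).\tag{27}$$
So under $\mathbb P^{\mathrm C}$, the bounds (24) for $Y'$ fail with probability $O(n^{-\varepsilon/12})$. This proves convergence in probability for compacted trees.

Finally, by Lemma 9 and (27), in both models $R_n=O(n^{1/3}x_n)$ outside an event of probability $O(n^{-7/4})$. Since $R_n\le n$ always, convergence in $L^1$ follows. ∎

## 9. Open questions

The constants $\gamma$ and $\gamma'$ arise as limits, and we have no closed form for them. Theorem 2 concerns the mean of $S_n$. It implies that $\log S_n=O(n^{1/3})$ with high probability, but it does not determine the typical value of $\log S_n$. The ordinary height of the spine, which differs from both $H_n$ and $R_n$, is not treated here.
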